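\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\lord}[1]{\operatorname{ord}_{\ell}(#1)}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\osc}{osc}

\title{Left-Separating Types of Regular Spaces in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{left-separating type} $\lord X$ of a space $X$ is the least length of a well-ordering of $X$ whose initial segments are closed. We prove in ZFC that for every infinite cardinal $\kappa$:
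\begin{enumerate}[(1)]
\item if $\kappa$ is a strong limit of countable cofinality, then every left-separated $T_2$ space of size $\kappa$ has type $\kappa$;
\item otherwise, for every $0<\alpha<\kappa^+$, some scattered 0-dimensional $T_2$ space has type exactly $\kappa\cdot\alpha$.
\end{enumerate}
This solves a problem of Soukup and Stanley for all cardinals. In particular, the answer is positive for $\omega_1$ and independent of ZFC for $\aleph_\omega$.

We also determine which ordinals below $\cont^+$ are types of regular spaces and, under GCH, which ordinals of any size are.
\end{abstract}

\maketitle

\section{Introduction}

Following Hajnal and Juh\'asz, call a well-ordering of a space $X$ \emph{left-separating} if all its initial segments are closed, and call $X$ \emph{left-separated} if it carries such a well-ordering. The least length of one is the \emph{left-separating type} $\lord X$, or simply the \emph{type}, of $X$. If $|X|=\kappa$ is infinite, then $\kappa\le\lord X<\kappa^+$.

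Soukup and Stanley \cite{SS} studied which values occur. In Theorems 1.1--1.3 of their paper they realized all the ordinals $\kappa\cdot\alpha$, $\alpha<\kappa^+$,
\begin{itemize}
\item by first countable scattered $T_2$ spaces, if $\kappa>\omega$ is regular;
\item by 0-dimensional spaces, if $\kappa>\omega_1$ is regular and has a non-reflecting stationary subset;
\item by locally compact, locally countable, 0-dimensional spaces, if $\kappa=2^\omega$ or $\kappa=\beth_{\beta+1}$ with $\cf(\beta)=\omega$.
\end{itemize}
They asked whether, in ZFC, the types of 0-dimensional $T_2$ spaces are unbounded in $\kappa^+$ for every uncountable $\kappa$, and singled out $\omega_1$ and $\aleph_\omega$ \cite[Problem 1.4]{SS}.\footnote{We use the numbering of the 2016 preprint, where the range $\alpha<\kappa^+$ in this problem is misprinted as $\alpha<\kappa$.}

Our main result settles the problem for every cardinal, and it gives exact values. Call a cardinal \emph{exceptional} if it is a strong limit of cofinality $\omega$. This includes $\omega$ itself.

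\begin{theorem}\label{tm:main}
For an infinite cardinal $\kappa$ the following are equivalent:
\begin{enumerate}[(1)]
\item $\kappa$ is not exceptional;
\item every ordinal $\kappa\cdot\alpha$ with $0<\alpha<\kappa^+$ is the type of a scattered 0-dimensional $T_2$ space;
\item some left-separated $T_2$ space of size $\kappa$ has type greater than $\kappa$.
\end{enumerate}
If $\kappa^\omega=\kappa$, or if $\kappa$ is the successor of an uncountable exceptional cardinal, then the spaces in (2) can be taken first countable.
\end{theorem}

So the answer is yes for $\omega_1$ and no for $\beth_\omega$. For $\aleph_\omega$ it is yes if and only if $\aleph_\omega$ is not a strong limit, which is independent of ZFC.

The same constructions apply to ordinals that are not multiples of their cardinality.

\begin{theorem}\label{tm:spectrum}
Let $\delta$ be an infinite ordinal, and let $\lambda$ be the least cardinality of a non-empty final segment of $\delta$. If $\delta$ is the type of a regular space, then
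\begin{enumerate}[(i)]
\item $\lambda$ is infinite and $|\delta|\le 2^\lambda$;
\item if $\lambda$ is exceptional, then $\delta=\gamma+\lambda$, where $\gamma$ is a multiple of $\lambda^+$, possibly $0$, and $\cf(\gamma)\ne\omega$.
\end{enumerate}
Conversely, (i) and (ii) imply that $\delta$ is the type of a scattered 0-dimensional $T_2$ space in each of the following cases:
\begin{enumerate}[(a)]
\item $\lambda^\omega=\lambda$;
\item $|\delta|\le 2^\sigma$ for some infinite regular $\sigma<\lambda$;
\item $\lambda=\omega$, or $\lambda$ is exceptional and $2^\lambda=\lambda^+$.
\end{enumerate}
\end{theorem}

Given (i), these cases are exhaustive if $|\delta|\le\cont$ or if GCH holds. Hence:

\begin{corollary}
(1) An infinite ordinal $\delta<\cont^+$ is the type of a regular space if and only if $\delta=\omega$, or $\delta$ is a multiple of $\omega_1$, or $\delta=\gamma+\omega$ with $\cf(\gamma)>\omega$.

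(2) Under GCH, the infinite types of regular spaces are exactly the ordinals
\[
\lambda^+\cdot\alpha+\lambda\cdot\beta
\qquad(\lambda\text{ an infinite cardinal},\ \alpha<\lambda^{++},\ 0<\beta<\lambda^+)
\]
such that, if $\cf(\lambda)=\omega$, then $\beta=1$ and $\cf(\lambda^+\cdot\alpha)\ne\omega$.
\end{corollary}

We build the spaces by induction on the type. Given a space $W$ of type $\delta$, we attach new points to a topological sum of copies of $W$ in such a way that every left-separating well-ordering puts some point at position $\delta$ or later. Section \ref{sc:tools} sets this up. Sections \ref{sc:seq}, \ref{sc:col} and \ref{sc:scale} carry it out using, respectively, almost disjoint families, strong colorings and scales. Section \ref{sc:proofs} derives the two theorems.

We leave two questions open. The first concerns an ordinal that Theorem \ref{tm:spectrum} does not decide.

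\begin{problem}
Do (i) and (ii) suffice in ZFC when $\cf(\lambda)>\omega$? For instance, if $\cont=\omega_2<2^{\omega_1}$, must $\omega_3\cdot\omega+\omega_1$ be the type of a regular space?
\end{problem}

\begin{problem}
For $\kappa=\omega_1$, can the spaces of Theorem \ref{tm:main}(2) be made first countable in ZFC?
\end{problem}

\noindent{\bf Notation.}
All spaces are Hausdorff. A space is \emph{good} if it is left-separated, scattered and 0-dimensional. The signs $+$ and $\cdot$ denote ordinal operations, and the \emph{multiples} of $\lambda$ are the ordinals $\lambda\cdot\alpha$. Exponentiation is cardinal exponentiation.

An \emph{order of $X$} always means a left-separating well-ordering. Given an order $\prec$, the \emph{rank} $\rk(x)=\rk_\prec(x)$ is the order type of the set of predecessors of $x$. Thus $\{x:\rk(x)<\beta\}$ is closed for every $\beta$. A set \emph{reaches $\beta$} in $\prec$ if it contains a point of rank at least $\beta$. An order of $X$ induces an order of each subspace, and ranks in the subspace are at most the ranks in $X$.

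\section{Sums and attachments}\label{sc:tools}

We use two simple observations throughout. First, if $\emptyset=F_0\subset F_1\subset\cdots$ are closed sets with union $X$, then concatenating orders gives
\begin{equation}\label{eq:concat}
\lord X\le\sum_{n<\omega}\lord{F_{n+1}\setminus F_n}.
\end{equation}
Second, since initial segments are closed, in every order of $X$
\begin{equation}\label{eq:dense}
\text{each dense subset of $X$ reaches each $\beta<\lord X$.}
\end{equation}

\begin{lemma}\label{lm:exc}
If $\kappa$ is exceptional, then every left-separated space of size $\kappa$ has type $\kappa$.
\end{lemma}

\begin{proof}
Write the space as an increasing union of sets $A_n$, $n<\omega$, of size less than $\kappa$. Since $|\overline{A_n}|\le 2^{2^{|A_n|}}<\kappa$, inequality \eqref{eq:concat} bounds the type by an $\omega$-sum of ordinals below $\kappa$. Such a sum is at most $\kappa$.
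\end{proof}

Part (b) of the next lemma is a small extension of \cite[Lemma 2.1]{SS}.

\begin{lemma}\label{lm:sum}
Let $\delta$ be a non-zero multiple of an infinite cardinal $\lambda$.
\begin{enumerate}[(a)]
\item A sum of at most $\lambda$ spaces of type $\le\delta$ has type $\le\delta$.
\item If $\delta\le\lord X<\delta+\lambda\cdot\omega$, then $X$ has a closed subspace of type $\delta$.
\item If $\delta<\lord X<\delta+\lambda\cdot\omega$, then the sum of $\lambda$ copies of $X$ has a closed subspace of type $\delta+\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Index the summands by ordinals $i<\lambda$ and fix an order of length $\le\delta$ on each. Label the point of rank $\lambda\cdot\zeta+\iota$ (where $\iota<\lambda$) in summand $i$ by $(\zeta,(i,\iota))$. Compare labels first by $\zeta$ and then by the canonical well-ordering of $\lambda\times\lambda$. This well-ordering has length $\le\delta$ and extends the order of each summand, so it is left-separating.

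(b) Among the closed subspaces of type $\ge\delta$ choose one, $X'$, of least type. Suppose that $\lord{X'}=\delta+\lambda\cdot m+\rho$ with $m<\omega$ and $0<\rho\le\lambda$. Let $Y$ be the initial segment of length $\delta+\lambda\cdot m$ in a shortest order of $X'$. By minimality $\lord Y<\delta$. Hence $\lord{X'}\le\lord Y+\lambda\le\delta$, a contradiction.

(c) In any order of the sum, each of the $\lambda$ copies reaches $\delta$. So the sum has type at least $\delta+\lambda$. By (a) its type is less than $\delta+\lambda\cdot\omega$, and (b) applies to $\delta+\lambda$.
\end{proof}

\begin{lemma}\label{lm:ind}
Let $\lambda\le\kappa$ be infinite cardinals. Suppose that whenever a non-zero multiple $\delta<\kappa^+$ of $\lambda$ is the type of a good space, there is a good space $X$ with $\delta<\lord X<\delta+\lambda\cdot\omega$. Then every non-zero multiple of $\lambda$ below $\kappa^+$ is the type of a good space.

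The same holds with ``first countable good'' in place of ``good''.
\end{lemma}

\begin{proof}
We realize $\delta=\lambda\cdot\alpha$ by induction on $\alpha$. For $\alpha=1$ take a discrete space. At successor steps use Lemma \ref{lm:sum}(c). If $\alpha$ is a limit, take the sum of $\cf(\delta)$ spaces whose types are cofinal in $\delta$. As $\delta$ is a multiple of $\cf(\delta)$, this sum has type $\delta$ by Lemma \ref{lm:sum}(a).
\end{proof}

Recall the Hewitt--Marczewski--Pondiczery theorem \cite[2.3.15]{En}: for infinite $\sigma$, a product of at most $2^\sigma$ spaces of density $\le\sigma$ has density $\le\sigma$.

\begin{lemma}\label{lm:dense}
Let $\sigma$ be infinite and let $W$ be good with $|W|\le2^\sigma$. Then there is a good space $W^+$ of density $\le\sigma$ such that
\[
\lord W\le\lord{W^+}\le\lord W+\sigma.
\]
\end{lemma}

\begin{proof}
Fix a shortest order $\prec$ of $W$. For $w\in W$ choose a clopen set $U_w$ whose $\prec$-first point is $w$ and whose other points lie on lower Cantor--Bendixson levels than $w$. The characteristic functions of these sets define a continuous injection of $W$ into the Cantor cube $2^W$. Let $W'$ be its image. The images of the sets $U_w$ are clopen in $W'$, so $W'$ is scattered and $\prec$ gives an order of $W'$. Conversely, every order of $W'$ pulls back to an order of $W$. Thus $\lord{W'}=\lord W$.

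Let $P$ be dense in $2^W$ with $|P|\le\sigma$. Take the subspace
\[
(W'\times\{\omega\})\cup(P\times\omega)\subset 2^W\times(\omega+1),
\]
and obtain $W^+$ by declaring the points of $P\times\omega$ isolated. These points are dense, and their complement is a closed copy of $W'$. So $W^+$ is as required.
\end{proof}

All our constructions are instances of the following one.

\begin{definition}\label{df:att}
Let $W$ and $Z$ be good spaces, with $Z$ partitioned into clopen sets called \emph{columns}. For each $i$ in an index set $I$, let $\varphi_i$ be a continuous map from a clopen subset of $Z$ into $W$.

The \emph{attachment} determined by these data is the following space on the disjoint union $(I\times W)\cup Z$. The space $Z$ is an open subspace. The basic neighborhoods of $(i,w)$ are the sets
\[
B(i,O,E)=(\{i\}\times O)\cup(\varphi_i^{-1}[O]\setminus E),
\]
where $O$ is a clopen neighborhood of $w$, and $E$ is a finite union of columns and of sets $\dom\varphi_{i'}$ with $i'\ne i$.

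The attachment is \emph{almost disjoint} if each $\dom\varphi_i$ meets only countably many columns and, for $i\ne i'$, the set $\dom\varphi_i\cap\dom\varphi_{i'}$ meets only finitely many.
\end{definition}

\begin{lemma}\label{lm:att}
The attachment $X$ is good. Its closed subspace $I\times W$ is a sum of copies of $W$, and $\lord X\le\lord{I\times W}+\lord Z$.

If the attachment is almost disjoint, then it suffices to use sets $E$ that are finite unions of columns. In this case $X$ is first countable whenever $W$ and $Z$ are.
\end{lemma}

\begin{proof}
The set $B(i,O,E)$ has clopen trace on $Z$. It is disjoint from $B(i,W\setminus O,\emptyset)$, and from $B(i',W,\dom\varphi_i)$ for $i'\ne i$. Hence it is clopen in $X$. Clopen subsets of a column are also clopen in $X$. Sets of these two kinds form a base and separate points. The space $X$ is the union of two scattered subspaces, so it is scattered, and the bound on its type follows from \eqref{eq:concat}. The last two assertions are immediate from the definition.
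\end{proof}

\section{Attaching sequences}\label{sc:seq}

This construction combines two familiar ideas: convergence along a maximal almost disjoint family, as in Mr\'owka--Isbell spaces, and the use of all possible records of a recursion as points, as in Shelah's black box arguments.

Fix a maximal almost disjoint family $\mc H$ of subsets of $\omega_1$ of order type $\omega$. Then $|\mc H|\le\cont$. Moreover, if $A\subset\omega_1$ has order type $\omega\cdot\omega$, then
\begin{equation}\label{eq:mad}
\text{$H\cap A$ is infinite for uncountably many $H\in\mc H$.}
\end{equation}
Indeed, finitely many members of $\mc H$ never cover a cofinite part of $A$. If \eqref{eq:mad} failed, diagonalization would give a subset of $A$ of order type $\omega$ almost disjoint from every member of $\mc H$.

\begin{definition}
Let $W$ be good and let $\mc D$ be a non-empty family of subsets of $W$. For $y<\omega_1$ the column $Z_y$ consists of all pairs $(y,g)$, where
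\[
g=\langle(H_n,w_n):n<l\rangle,\qquad l\le\omega,
\]
the $H_n$ are distinct members of $\mc H$ containing $y$, and the \emph{values} $w_n$ all lie in a single member of $\mc D$. Put $Z=\bigcup_yZ_y$. If $g$ is finite, then $(y,g)$ is isolated. If $g$ is infinite, the basic neighborhoods of $(y,g)$ are the sets $\{(y,g\restriction n):m\le n\le\omega\}$, $m<\omega$.

For $H\in\mc H$ put $\varphi_H(y,g)=w$ if $(H,w)$ is a term of $g$. Let $S(W,\mc D)$ be the resulting attachment, with index set $\mc H$.
\end{definition}

The space $Z$ is good and first countable, and its non-isolated points form a closed discrete set. Each $\varphi_H$ is locally constant and has clopen domain. Its domain meets $Z_y$ only if $y\in H$, so the attachment is almost disjoint.

Suppose that $\lambda\ge\cont$, $|\mc D|\le\lambda$, and $|D|^\omega\le\lambda$ for all $D\in\mc D$. Then $|Z|\le\lambda$ and $\lord Z\le\lambda\cdot2$. By Lemmas \ref{lm:sum}(a) and \ref{lm:att}, for every multiple $\delta$ of $\lambda$,
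\begin{equation}\label{eq:upper}
\lord W<\delta+\lambda\cdot\omega\quad\Longrightarrow\quad\lord{S(W,\mc D)}<\delta+\lambda\cdot\omega.
\end{equation}

\begin{lemma}\label{lm:seq}
Let $\delta$ be a non-zero limit ordinal and let $D\subset W$. Assume that either $D\in\mc D$, or $\cf(\delta)>\omega$ and $D$ is a countable union of members of $\mc D$. Fix an order of $S(W,\mc D)$ in which $\{H\}\times D$ reaches $\beta$ for all $H\in\mc H$ and $\beta<\delta$.

Then $\rk(y,s)\ge\delta$ for some $(y,s)\in Z$ such that $s$ is finite and has values in $D$.
\end{lemma}

\begin{proof}
For $y<\omega_1$ and $\beta<\delta$, let $P(y,\beta)$ be the set of pairs $(H,w)\in\mc H\times D$ such that $y\in H$ and every $z\in Z_y$ with $\varphi_H(z)=w$ has rank at least $\beta$. These sets decrease as $\beta$ grows. Call a set of pairs \emph{large} if its projection to $\mc H$ is uncountable.

Given $H$ and $\beta$, choose $w\in D$ with $\rk(H,w)\ge\beta$. The points of rank at least $\beta$ form an open set, so by Lemma \ref{lm:att}
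\begin{equation}\label{eq:P}
(H,w)\in P(y,\beta)\text{ for all but finitely many }y\in H.
\end{equation}

\begin{claim}
There is $y$ such that $P(y,\beta)$ is large for all $\beta<\delta$.
\end{claim}

\begin{proof}[Proof of the Claim]
Otherwise choose for each $y$ an ordinal $\beta_y<\delta$ such that $P(y,\beta_y)$ is not large. There is $A\subset\omega_1$ of order type $\omega\cdot\omega$ with $\beta=\sup_{y\in A}\beta_y<\delta$. Indeed, if $\cf(\delta)>\omega$ any such $A$ works, and if $\cf(\delta)=\omega$ then $\beta_y$ is below a fixed bound for uncountably many $y$. Now $\bigcup_{y\in A}P(y,\beta)$ is not large. But by \eqref{eq:P} its projection contains every $H$ for which $H\cap A$ is infinite. This contradicts \eqref{eq:mad}.
\end{proof}

Fix such a $y$. There is $D'\in\mc D$ with $D'\subset D$ such that $P(y,\beta)\cap(\mc H\times D')$ is large for all $\beta<\delta$. This is trivial if $D\in\mc D$. In the other case write $D=\bigcup_{k<\omega}D_k$ with $D_k\in\mc D$. If each $D_k$ failed at some $\beta_k$, then $P(y,\sup_k\beta_k)$ would not be large.

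Suppose that the conclusion of the lemma fails. We define $g$ recursively. Given $g\restriction n$, we have $\rk(y,g\restriction n)+1<\delta$, so we can choose
\[
g(n)=(H_n,w_n)\in P\bigl(y,\rk(y,g\restriction n)+1\bigr)
\]
with $w_n\in D'$ and $H_n\notin\{H_0,\dots,H_{n-1}\}$. Then $(y,g)\in Z_y$ and $\varphi_{H_n}(y,g)=w_n$. Hence $\rk(y,g)>\rk(y,g\restriction n)$ for every $n$. But the points $(y,g\restriction n)$ converge to $(y,g)$, so the set of predecessors of $(y,g)$ is not closed, a contradiction.
\end{proof}

\begin{theorem}\label{tm:A}
Let $\lambda=\lambda^\omega$ be infinite. Every non-zero multiple $\delta<(2^\lambda)^+$ of $\lambda$ is the type of a good space, which can be taken first countable if $\delta<\lambda^+$.
\end{theorem}

\begin{proof}
We verify the hypothesis of Lemma \ref{lm:ind}. Let $W$ be good of type $\delta$. If $\delta<\lambda^+$, put $W^+=D=W$. Otherwise take $W^+$ from Lemma \ref{lm:dense} with $\sigma=\lambda$, and let $D$ be a dense subset of size at most $\lambda$.

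Put $X=S(W^+,\{D\})$. By \eqref{eq:dense}, Lemma \ref{lm:seq} applies to every order of $X$. So $\lord X>\delta$, while $\lord X<\delta+\lambda\cdot\omega$ by \eqref{eq:upper}. If $\delta<\lambda^+$ and $W$ is first countable, then so is $X$.
\end{proof}

\section{Attaching along a coloring}\label{sc:col}

In this section $\sigma$ is an infinite regular cardinal and $\theta=\sigma^+$. We use two ZFC theorems.

\begin{itemize}
\item (Moore \cite[Section 4]{Mo}.) There is $\osc:[\omega_1]^2\to\omega$ with the following property. If $k,N<\omega$, $\mc A\subset[\omega_1]^k$ is uncountable and pairwise disjoint, and $A\subset\omega_1$ is uncountable, then there are $a\in\mc A$ and $\beta_0,\dots,\beta_N\in A$ above $a$ such that
\[
\osc(\alpha,\beta_m)=\osc(\alpha,\beta_0)+m\qquad(\alpha\in a,\ m\le N).
\]
\item (Shelah; see Rinot \cite{Ri} for a more general result.) If $\sigma>\omega$, then $\mathrm{Pr}_1(\theta,\theta,\theta,\omega)$ holds. That is, there is $r:[\theta]^2\to\theta$ such that for each $i<\theta$, each family of $\theta$ pairwise disjoint non-empty finite subsets of $\theta$ has members $a,b$ with $\max a<\min b$ and $r[a\times b]=\{i\}$.
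\end{itemize}

The second principle was already applied to left-separating types in \cite{SS}. The following consequence is known, and we include its derivation for convenience. The use of Kronecker's theorem is due to Moore, and the argument for $\sigma>\omega$ to Shelah.

Given $c:[\theta]^2\to\sigma$, say that $\beta$ \emph{realizes} a finite partial function $p$ from $\theta$ to $\sigma$ if $\alpha<\beta$ and $c(\alpha,\beta)=p(\alpha)$ for all $\alpha\in\dom p$.

\begin{lemma}\label{lm:col}
There is $c:[\theta]^2\to\sigma$ such that for every $A\in[\theta]^\theta$ there is $\gamma(A)<\theta$ for which each finite partial function from $\theta\setminus\gamma(A)$ to $\sigma$ is realized by a member of $A$.
\end{lemma}

\begin{proof}
If $\gamma(A)$ does not exist, then there are finite functions $p_\xi$, $\xi<\theta$, with pairwise disjoint non-empty domains, none of which is realized in $A$. We define $c$ so that this is impossible.

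\smallskip\noindent{\bf Case 1: $\sigma=\omega$.}
Choose reals $\rho_\alpha$, $\alpha<\omega_1$, which together with $1$ are linearly independent over $\mathbb Q$. Partition $\mathbb T=\mathbb R/\mathbb Z$ into arcs $J_n$, $n<\omega$, of positive length. For $\alpha<\beta$ put $c(\alpha,\beta)=n$ if $\osc(\alpha,\beta)\rho_\alpha\in J_n$.

By Kronecker's density theorem and compactness, for each $\xi$ there is $N_\xi<\omega$ such that for every $t\in\mathbb T^{\dom p_\xi}$ some $m\le N_\xi$ satisfies
\[
t(\alpha)+m\rho_\alpha\in J_{p_\xi(\alpha)}\qquad(\alpha\in\dom p_\xi).
\]
We may assume that $N_\xi=N$ and $|p_\xi|$ do not depend on $\xi$. Moore's theorem gives $a=\dom p_\xi$ and $\beta_0,\dots,\beta_N\in A$. Taking $t(\alpha)=\osc(\alpha,\beta_0)\rho_\alpha$, we see that some $\beta_m$ realizes $p_\xi$.

\smallskip\noindent{\bf Case 2: $\sigma>\omega$.}
Let $\{h_i:i<\sigma\}$ be dense in the product of $\theta$ copies of the discrete space $\sigma$. For $\alpha<\beta$ put $c(\alpha,\beta)=h_{r(\alpha,\beta)}(\alpha)$ if $r(\alpha,\beta)<\sigma$, and $c(\alpha,\beta)=0$ otherwise.

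After thinning out, all $p_\xi$ are contained in one $h_i$, and there are $\beta_\xi\in A$ such that the sets $a_\xi=\dom p_\xi\cup\{\beta_\xi\}$ are pairwise disjoint. Choose $\xi,\xi'$ with $\max a_\xi<\min a_{\xi'}$ and $r[a_\xi\times a_{\xi'}]=\{i\}$. Then $\beta_{\xi'}$ realizes $p_\xi$.
\end{proof}

\begin{theorem}\label{tm:B}
If $\sigma$ is an infinite regular cardinal, then every non-zero multiple $\delta<(2^\sigma)^+$ of $\theta=\sigma^+$ is the type of a good space.
\end{theorem}

\begin{proof}
Let $W$ be good of type $\delta$. By Lemma \ref{lm:ind} it is enough to find a good $X$ with $\delta<\lord X<\delta+\theta\cdot\omega$. Take $W^+$ from Lemma \ref{lm:dense}, with a dense subset $\{q_\zeta:0<\zeta<\sigma\}$.

If $\cf(\delta)>\sigma$, this dense set would be bounded in any order of length $\delta$. So $\lord{W^+}>\delta$ by \eqref{eq:dense}, and $X=W^+$ works.

Assume that $\cf(\delta)\le\sigma$, and take $c$ from Lemma \ref{lm:col}. Let $Z=\theta\times\theta$ be discrete, with columns $\{y\}\times\theta$. For $i<\theta$ put
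\[
\dom\varphi_i=\{(y,\beta):y<i<\beta,\ c(i,\beta)\ne0\},\qquad
\varphi_i(y,\beta)=q_{c(i,\beta)}.
\]
Let $X=(\theta\times W^+)\cup Z$ be the attachment. Then $\lord X\le\delta+\theta\cdot2$.

Suppose that $X$ has an order of length $\le\delta$. Since $\cf(\delta)<\theta$, two applications of the pigeonhole principle give $\varepsilon<\delta$ and $Y\in[\theta]^\theta$ such that
\[
A_y=\{\beta<\theta:\rk(y,\beta)<\varepsilon\}
\]
has size $\theta$ for every $y\in Y$. Choose a non-zero limit ordinal $i<\theta$ such that $Y\cap i$ is cofinal in $i$ and $\gamma(A_y)<i$ for all $y\in Y\cap i$.

\begin{claim}
Every basic neighborhood $B(i,O,E)$ contains a point of rank less than $\varepsilon$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $E$ be the union of finitely many columns and of the sets $\dom\varphi_{i'}$ for $i'\in F$, where $F\subset\theta\setminus\{i\}$ is finite. Choose $y\in Y\cap i$ above $F\cap i$ whose column is not one of these. Choose $\zeta>0$ with $q_\zeta\in O$. Some $\beta\in A_y$ realizes the function that sends $i$ to $\zeta$ and each $i'\in F$ above $i$ to $0$.

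Then $\varphi_i(y,\beta)\in O$. Also $(y,\beta)\notin\dom\varphi_{i'}$ for $i'\in F$: if $i'<i$ this is because $y>i'$, and if $i'>i$ it is because $c(i',\beta)=0$. So $(y,\beta)\in B(i,O,E)$.
\end{proof}

Thus all points of $\{i\}\times W^+$ have rank less than $\varepsilon$. This gives $\lord{W^+}\le\varepsilon<\delta$, a contradiction.
\end{proof}

\section{Successors of exceptional cardinals}\label{sc:scale}

Let $\lambda$ be an uncountable exceptional cardinal and let $\kappa=\lambda^+$. If $2^\lambda>\kappa$, neither of the preceding theorems applies to $\kappa$. We shall use Lemma \ref{lm:seq} with a family $\mc D$ of just $\kappa$ countable sets. This requires a stronger induction hypothesis.

\begin{definition}
A \emph{$\delta$-pair} $(W,\mc A)$ consists of a first countable good space $W$ and a family $\mc A\subset[W]^{<\lambda}$ of size at most $\kappa$ such that:
\begin{enumerate}[($*$)]
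\item for every set $\mc O$ of at most $\lambda$ orders of $W$ and every $\beta<\delta$, some $a\in\mc A$ reaches $\beta$ in every order from $\mc O$.
\end{enumerate}
\end{definition}

Clearly $(*)$ implies $\lord W\ge\delta$.

By Shelah's theorem \cite[Chapter II, Theorem 1.5]{Sh} there are increasing uncountable regular cardinals $\lambda_j$, $j<\omega$, with supremum $\lambda$, and a sequence $\langle f_\xi:\xi<\kappa\rangle$ that is increasing and cofinal in $\prod_j\lambda_j$ under eventual domination. Passing to a subsequence, we may assume that $2^{\lambda_j}<\lambda_{j+1}$. Since $\kappa$ is regular, any $\lambda$ members of $\prod_j\lambda_j$ are eventually dominated by $f_\xi$ for all sufficiently large $\xi$.

\begin{lemma}\label{lm:step}
Let $\delta$ be a non-zero multiple of $\kappa$, and let $(W,\mc A)$ be a $\delta$-pair with $\lord W<\delta+\kappa\cdot\omega$. Then there is a $(\delta+\kappa)$-pair $(W^*,\mc A^*)$ with $\lord{W^*}<\delta+\kappa\cdot\omega$.
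\end{lemma}

\begin{proof}
We proceed in three steps.

\smallskip\noindent{\bf Step 1: replacing the members of $\mc A$ by countable sets.}

Write $\mc A=\{a_t:t<\kappa\}$. For each $\nu<\kappa$ there are only $\lambda$ or fewer indices $t\le\nu$, and each $a_t$ has size less than $\lambda$. So we can choose maps $e_{\nu,j}:\lambda_j\to W$ such that
\begin{equation}\label{eq:cover}
\text{if $t\le\nu$, then $a_t\subset\ran e_{\nu,j}$ for all but finitely many $j$.}
\end{equation}

Let $\mc H_j$ be a maximal almost disjoint family of subsets of $\lambda_{j+1}$ of order type $\omega$. Partition $\{\eta<\lambda_{j+1}:\cf(\eta)=\omega\}$ into $2^{\lambda_j}$ stationary sets, indexed by the maps $\pi:\lambda_j\to\lambda_j$. For $H\in\mc H_j$ let $\pi_{j,H}$ be the index of the piece containing $\sup H$.

If $Y\subset\lambda_{j+1}$ is unbounded and $\pi:\lambda_j\to\lambda_j$, then
\begin{equation}\label{eq:guess}
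\text{some $H\in\mc H_j$ has $\pi_{j,H}=\pi$ and $|H\cap Y|=\omega$.}
\end{equation}
To see this, take a subset of $Y$ of order type $\omega$ whose supremum lies in the piece indexed by $\pi$. By maximality it has infinite intersection with some $H\in\mc H_j$, and this $H$ has the same supremum.

Let $Z$ be the discrete space
\[
\{(j,y,\nu,\zeta):j<\omega,\ y<\lambda_{j+1},\ \nu<\kappa,\ \zeta<\lambda_j\},
\]
with one column for each pair $(j,y)$. Let $I=\{(j,H):j<\omega,\ H\in\mc H_j\}$. As $\lambda$ is a strong limit, $|I|\le\lambda$. Put
\[
\varphi_{j,H}(j,y,\nu,\zeta)=e_{\nu,j}(\pi_{j,H}(\zeta))\qquad\text{for }y\in H,
\]
and leave $\varphi_{j,H}$ undefined elsewhere. The attachment $V=(I\times W)\cup Z$ is almost disjoint. So it is first countable and good, and $\lord V<\delta+\kappa\cdot\omega$. For $\nu,\xi,\xi'<\kappa$ define the countable set
\[
C(\nu,\xi,\xi')=\{(j,f_\xi(j+1),\nu,f_{\xi'}(j)):j<\omega\}\subset V.
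\]
Below, $\forall^*\xi$ means ``for all sufficiently large $\xi<\kappa$''.

\begin{claim}\label{cl:countable}
If $\mc O$ is a set of at most $\lambda$ orders of $V$ and $\beta<\delta$, then
\[
\forall^*\nu\ \forall^*\xi\ \forall^*\xi'\quad
C(\nu,\xi,\xi')\text{ reaches $\beta$ in every order from $\mc O$.}
\]
\end{claim}

\begin{proof}[Proof of the Claim]
The members of $\mc O$ induce, on the copies $\{i\}\times W$, at most $\lambda$ orders of $W$. Choose $t$ such that $a_t$ reaches $\beta$ in all of them, and fix $\nu\ge t$. For ${\prec}\in\mc O$, $j<\omega$ and $y<\lambda_{j+1}$ let
\[
A(\prec,j,y)=\{\zeta<\lambda_j:\rk_\prec(j,y,\nu,\zeta)<\beta\}.
\]

Suppose that $a_t\subset\ran e_{\nu,j}$. We show that the set of those $y$ with $|A(\prec,j,y)|=\lambda_j$ is bounded in $\lambda_{j+1}$. If not, then since $2^{\lambda_j}<\lambda_{j+1}$ there are an unbounded $Y\subset\lambda_{j+1}$ and a set $A$ of size $\lambda_j$ such that $A(\prec,j,y)=A$ for all $y\in Y$. Choose $\pi$ with $\pi[A]=\lambda_j$, and take $H$ from \eqref{eq:guess}.

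For $w\in a_t$ pick $\zeta\in A$ with $e_{\nu,j}(\pi(\zeta))=w$. The points $(j,y,\nu,\zeta)$, $y\in H\cap Y$, have rank less than $\beta$ and converge to $((j,H),w)$. So $\{(j,H)\}\times a_t$ does not reach $\beta$ in $\prec$, contrary to the choice of $t$.

By \eqref{eq:cover} we obtain such a bound for each ${\prec}\in\mc O$ and all but finitely many $j$. Every sufficiently large $\xi$ therefore has the following property: for each ${\prec}\in\mc O$ and all but finitely many $j$, the set $A(\prec,j,f_\xi(j+1))$ is bounded in $\lambda_j$.

Fix such a $\xi$. If $\xi'$ is sufficiently large, then for each ${\prec}\in\mc O$ and all but finitely many $j$ we have $f_{\xi'}(j)\notin A(\prec,j,f_\xi(j+1))$. The corresponding points of $C(\nu,\xi,\xi')$ have $\prec$-rank at least $\beta$.
\end{proof}

\noindent{\bf Step 2: reaching $\delta$.}

For each $\eta<\kappa$ of cofinality $\omega$ fix a countable cofinal set $L_\eta\subset\eta$, and put
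\[
D_\eta=\bigcup\{C(\nu,\xi,\xi'):\nu,\xi,\xi'\in L_\eta\}.
\]
Let $\mc D$ be the family of these countable sets, and let $X=S(V,\mc D)$. Then $X$ is first countable and good, and $\lord X<\delta+\kappa\cdot\omega$ by \eqref{eq:upper}. Let $b_\eta$ be the set of the new points $(y,s)$ of $X$ for which $s$ is finite and has values in $D_\eta$. We have $|b_\eta|\le\cont<\lambda$.

\begin{claim}\label{cl:reach}
If $\mc O$ is a set of at most $\lambda$ orders of $X$, then some $b_\eta$ reaches $\delta$ in every order from $\mc O$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $\chi$ be a large regular cardinal. Take an elementary submodel $M$ of $H(\chi)$ of size $\lambda$ that contains $\delta$, $\mc O$ and the objects constructed above, such that $\lambda+1\subset M$ and $\eta=M\cap\kappa$ is an ordinal of cofinality $\omega$. The union of a suitable $\omega$-chain of submodels will do. Then $\mc O$, $\mc H$, $\omega_1$ and $D_\eta$ are subsets of $M$, and hence so is $b_\eta$.

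The members of $\mc O$ induce, on the copies $\{H\}\times V$ with $H\in\mc H$, a set $\mc O'\in M$ of at most $\lambda$ orders of $V$. Let $\beta\in M\cap\delta$, and apply Claim \ref{cl:countable} to $\mc O'$ and $\beta$. By elementarity, each of the three thresholds can be taken below $\eta$ as long as the preceding parameters are in $M$. So we can successively choose $\nu,\xi,\xi'\in L_\eta$ above them. Thus $D_\eta$ reaches $\beta$ in every order from $\mc O'$.

Now let ${\prec}\in\mc O$. Lemma \ref{lm:seq}, applied to $D_\eta$ and the limit ordinal $\delta'=\sup(M\cap\delta)$, gives $z\in b_\eta$ with $\rk_\prec(z)\ge\delta'$. Since $\prec$ and $z$ belong to $M$, so does $\rk_\prec(z)$. Every member of $M\cap\delta$ is less than $\delta'$, so $\rk_\prec(z)\ge\delta$.
\end{proof}

\noindent{\bf Step 3: reaching every ordinal below $\delta+\kappa$.}

Let $W^*=\kappa\times X$ be the sum of $\kappa$ copies of $X$, and let $\mc A^*$ consist of all the sets $\{i\}\times b_\eta$. Lemma \ref{lm:sum}(a) gives the required bound on $\lord{W^*}$.

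Let $\mc O$ be a set of at most $\lambda$ orders of $W^*$, and let $\delta\le\beta<\delta+\kappa$. At most $\lambda$ points have rank in $[\delta,\beta)$ in some order from $\mc O$. Choose a copy $\{i\}\times X$ containing none of them. By Claim \ref{cl:reach}, applied to the orders induced on this copy, some $\{i\}\times b_\eta$ reaches $\delta$ in every order from $\mc O$. By the choice of $i$, it reaches $\beta$.
\end{proof}

\begin{theorem}\label{tm:C}
If $\kappa$ is the successor of an uncountable exceptional cardinal and $0<\alpha<\kappa^+$, then $\kappa\cdot\alpha$ is the type of a first countable good space.
\end{theorem}

\begin{proof}
By induction on $\alpha$ we construct $(\kappa\cdot\alpha)$-pairs $(W_\alpha,\mc A_\alpha)$ with $\lord{W_\alpha}<\kappa\cdot(\alpha+\omega)$. The theorem then follows from Lemma \ref{lm:sum}(b).

Let $W_1$ be discrete of size $\kappa$, and let $\mc A_1$ consist of its singletons. Condition $(*)$ holds because, given $\lambda$ orders and $\beta<\kappa$, at most $\lambda$ points have rank below $\beta$ in one of them. At successor steps apply Lemma \ref{lm:step}. At a limit $\alpha$ take the sum of the earlier spaces and the union of their families. This is a $(\kappa\cdot\alpha)$-pair, and its type is at most $\kappa\cdot\alpha$ by Lemma \ref{lm:sum}(a).
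\end{proof}

\section{The possible types}\label{sc:proofs}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Clearly (2) implies (3), and (3) implies (1) by Lemma \ref{lm:exc}.

Assume (1). If $\kappa^\omega=\kappa$, then Theorem \ref{tm:A} gives (2). So let $\kappa^\omega>\kappa$. Then $\kappa$ is not a strong limit of uncountable cofinality, and hence by (1) it is not a strong limit at all. Let $\lambda$ be least with $2^\lambda\ge\kappa$, so that $\omega\le\lambda<\kappa$.

If there is a regular $\sigma$ with $\lambda\le\sigma<\kappa$, then each $\kappa\cdot\alpha$ with $\alpha<\kappa^+$ is a multiple of $\sigma^+$ below $(2^\sigma)^+$, and Theorem \ref{tm:B} gives (2).

Otherwise $\lambda$ is singular and $\kappa=\lambda^+$. For $\cf(\lambda)\le\nu<\lambda$ we have $2^\nu\le\lambda$ by minimality, and $2^\nu\ne\lambda$ by K\"onig's theorem. So $\lambda$ is a strong limit. If its cofinality were uncountable, we would have $\lambda^\omega=\lambda$ and therefore $\kappa^\omega=\kappa$. Hence $\lambda$ is exceptional, and Theorem \ref{tm:C} gives (2).

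The statement about first countability is contained in Theorems \ref{tm:A} and \ref{tm:C}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:spectrum}]
Let $X$ be regular with $\lord X=\delta$, and fix an order of length $\delta$.

\smallskip\noindent(i) We may assume that $\lambda<|\delta|$. Let $T$ be a final segment of $X$ of size $\lambda$, and let $\gamma<\delta$ be the length of its complement. Then $|\gamma|=|\delta|$. If $|\overline T|<|\delta|$, then \eqref{eq:concat} gives $\lord X\le\lord{\overline T}+\gamma=\gamma$, which is false. So $|\overline T|=|\delta|$, and in particular $T$ is infinite.

By regularity $\overline T$ has a base of size at most $2^\lambda$. Every point of $\overline T$ is the first point of some member of this base. Hence $|\delta|\le2^\lambda$.

\smallskip\noindent(ii) Write $\delta=\gamma+\rho$, where $\gamma$ is a multiple of $\lambda^+$ and $\rho<\lambda^+$. By the definition of $\lambda$ we have $|\rho|=\lambda$. The subspace $T=\{x:\rk(x)\ge\gamma\}$ has type $\lambda$ by Lemma \ref{lm:exc}. So $\delta\le\gamma+\lambda$, that is, $\rho=\lambda$.

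Suppose that $\cf(\gamma)=\omega$. Choose multiples $0=\gamma_0<\gamma_1<\cdots$ of $\lambda^+$ with supremum $\gamma$, and write $\gamma_{n+1}=\gamma_n+\varepsilon_n$. Let $Y_n=\{x:\rk(x)<\gamma_n\}$, and write $T$ as an increasing union of sets $T_n$ of size less than $\lambda$. Their closures also have size less than $\lambda$. Applying \eqref{eq:concat} to the closed sets
\[
Y_1\subset Y_1\cup\overline{T_1}\subset Y_2\cup\overline{T_1}\subset Y_2\cup\overline{T_2}\subset\cdots
\]
we get $\lord X\le\varepsilon_0+\lambda+\varepsilon_1+\lambda+\cdots$. Since $\varepsilon_n\ge\lambda^+$, this sum equals $\gamma$, a contradiction.

\smallskip
For the converse assume (i) and (ii). By the definition of $\lambda$, the ordinal $\delta$ is a multiple of $\lambda$, and so of every smaller infinite cardinal. Thus case (a) follows from Theorem \ref{tm:A}, and case (b) from Theorem \ref{tm:B}.

In case (c) write $\delta=\gamma+\lambda$ as in (ii). If $\gamma=0$, take a discrete space. Otherwise $\cf(\gamma)>\omega$, and $\gamma$ is the type of a good space $W$: use Theorem \ref{tm:B} if $\lambda=\omega$, and Theorem \ref{tm:A} for the cardinal $\lambda^+$ if $2^\lambda=\lambda^+$. Take $W^+$ from Lemma \ref{lm:dense} with $\sigma=\lambda$, and let $D$ be a dense subset of size at most $\lambda$.

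If $\lambda=\omega$, put $X=W^+$. Then $\lord X>\gamma$, because $D$ would be bounded in an order of length $\gamma$. If $\lambda>\omega$, write $D=\bigcup_{k<\omega}D_k$ with $|D_k|<\lambda$, and put $X=S(W^+,\{D_k:k<\omega\})$. Then $\lord X>\gamma$ by \eqref{eq:dense} and Lemma \ref{lm:seq}, and \eqref{eq:upper} applies because $\lambda$ is a strong limit.

In both cases $X$ is good and $\gamma<\lord X<\gamma+\lambda\cdot\omega$. By Lemma \ref{lm:sum}(c) there is a good space of type $\gamma+\lambda=\delta$.
\end{proof}

\end{document}
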